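# Secondary instabilities of hexagons: stability of period-doubled superlattice patterns on the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stability, against perturbations of every wavelength, of superlattice patterns created in subharmonic instabilities of hexagons. Rucklidge, Silber and Fineberg analysed three such patterns from Faraday wave experiments in a small periodic box, where the third proved to be unstable at onset. For a general periodically forced parabolic system, we reduce stability on the plane to that of one explicit matrix. The first two patterns must satisfy three further inequalities. The third can be stable from onset once the lattice has an arbitrarily small rhombic distortion. If one coupling coefficient is positive, no choice of nonlinear terms stabilises it at small amplitude on the regular lattice.

## 1. Introduction

When a layer of fluid is shaken vertically, the hexagonal standing waves on its surface can give way to superlattice patterns with a larger cell and twice the temporal period [3, 4]. Tse *et al.* [2] showed how to attach a group representation to such a transition. Rucklidge, Silber and Fineberg [1] applied this to three observed patterns, which they called (a), (b) and (c). Patterns (a) and (b) bifurcate together, and one of them is stable if the bifurcation is supercritical. Pattern (c) is unstable at onset, and its stabilisation was left open. The group theory has since been automated and tabulated [5, 6], but these analyses concern perturbations of a fixed spatial period.

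In a large container, slow displacements of the hexagons and slow variations of the mean depth are almost neutral. They act on the new amplitudes as strongly as the cubic terms do. Amplitude equations with such couplings are due to Coullet and Iooss [7], and for hexagons to Pirat and Gil [8]. Related instabilities were found by Larkin and Pikin [9] in compressible crystals and by Matthews and Cox [10] in systems with a conservation law. The closest rigorous results we know [11, 12] use the Bloch wave method of [13], and treat one-dimensional patterns that bifurcate from a uniform state.

Here we prove a stability criterion on the whole plane for the secondary patterns, which is necessary and sufficient apart from borderline cases. It covers six representations, including the two selected in [1], and needs no gradient structure. For patterns (a) and (b) we solve it in closed form. For pattern (c) we find a window of stability on a distorted lattice, and a sharp lower bound on the distortion. The idea of using strain comes from ferroelectric films, where it stabilises a phase with two equal components [14].

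The equations and hypotheses are set out in section 2, and the bifurcating solutions in section 3. The general criterion is derived in section 4. It is applied to patterns (a) and (b) in section 5 and to pattern (c) in section 6. Section 7 discusses the results and their limits.

## 2. Coordinates and symmetries

We keep the coordinates of [1] and its numbering of representations. The hexagons are invariant under the reflection $\kappa_x$, the $60^\circ$ rotation $\rho$, and the translations $\tau_1,\tau_2$ through $(\frac32,\frac{\sqrt3}2)$ and $(0,\sqrt3)$, which generate a lattice $\Lambda$. The $n$ critical amplitudes $a\in\mathbb R^n$ transform in one of two ways.

* **Case I** (representations 7 and 8, $n=2$). Write $a$ as a complex number $z$. Then $\tau_1$ rotates $z$ through $120^\circ$, $\rho$ sends $z$ to $\bar z$, and $\kappa_x=\pm1$. The modes are periodic on a sublattice $\Lambda'$ of index three.
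* **Case II** (representations 9–12, $n=3$). The amplitudes $a_1,a_2,a_3$ belong to Bloch wavevectors at angles $\theta_1=\pi/3$, $\theta_2=2\pi/3$, $\theta_3=0$. Translations change the signs of pairs of amplitudes, $\rho$ and $\kappa_x$ permute them up to sign, and $\rho^3=\pm I$. Here $\Lambda'=2\Lambda$. We write $N_j$ for the reflection matrix that fixes the direction $\theta_j$.

These six are the cell-enlarging representations that satisfy Lifshitz's condition [15]: symmetry makes the critical multiplier stationary with respect to the wavevector.

We consider a system
$$
\partial_t w=-(-\nabla^2)^m\mathcal A w+\mathcal N(t,\mu,w,\dots,\nabla^{2m-1}w),\qquad x\in\mathbb R^2, \tag{1}
$$
which is Euclidean equivariant, with $\mathcal A$ positive definite and $\mathcal N$ smooth and $T$-periodic in $t$. The first component of $w$ is a scalar whose equation is in divergence form. Its mean $h$ is conserved, like the mean depth of a fluid. If there is no conserved quantity, the variable $h$ is simply deleted below.

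A pattern on the distorted lattice $(I+E)\Lambda'$, with $E$ a small matrix, is written $w((I+E)^{-1}x)$ with $w$ periodic on $\Lambda'$. In these coordinates let $F(w;\mu,E)$ be the map that advances time by $T$. Its linearisation sends $e^{iq\cdot x}v$, with $v$ periodic on $\Lambda'$, to $e^{iq\cdot x}U(q)v$. On a Sobolev space of high enough order, $F$ and $U$ are smooth in all their arguments and $U(q)$ is compact [16]. We take $E=0$ in case I.

At $\mu=0$, $E=0$, let $w_0$ be a fixed point of $F$ with the symmetry of the hexagons. We assume that it is about to lose stability on the plane.

* **(H1)** $U(0)$ has the eigenvalue $1$ with algebraic multiplicity three, due to translations and to $h$. It has the eigenvalue $-1$ with algebraic multiplicity $n$, carrying one of representations 7–12. All other eigenvalues are inside the unit circle. The critical multiplier varies as $-(1+\mu)+O(\mu^2)$.
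* **(H2)** For some $c>0$, the spectral radius of $U(q)$ is at most $1-c|q|^2$ throughout the Brillouin zone of $\Lambda'$.

We call a period-two orbit *stable on the plane* if its Bloch multipliers obey a bound like (H2), and only the three neutral ones lie on the unit circle at $q=0$. It is *unstable* if some Bloch multiplier lies outside the circle.

## 3. Secondary patterns

We use the standard device of treating a period-two orbit as a fixed point $W=(w,w')$ of $\hat F(w,w')=(F(w'),F(w))$. The exchange $\tau_T$ of $w$ and $w'$ is then an exact symmetry, and acts as $-I$ on $a$. Let $\hat U(q)$ be the Bloch operator of $\hat F$. The multipliers of the orbit are the squares of its eigenvalues. These eigenvalues come in pairs of opposite sign, since conjugation by $\mathrm{diag}(I,-I)$ sends $\hat U$ to $-\hat U$.

At $W_0=(w_0,w_0)$, the eigenvalue $1$ of $\hat U(0)$ has multiplicity $n+3$, and is semisimple by symmetry. Its eigenspace consists of the critical modes $\Phi a$, the displacements $-u\cdot\nabla W_0$, and a mode that changes $h$. Let $\ell=(\ell_a,\ell_u,\ell_h)$ give the coordinates $(a,u,h)$ of the spectral projection, so that $\ell_h$ is the mean of the conserved field. Put $Y=\ker\ell$.

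For small $p=(a,\mu,E)$, Lyapunov–Schmidt reduction [17] gives a unique $W(p)$ near $W_0$ with $\ell(W-W_0)=(a,0,0)$ and $\hat F(W)-W$ in the eigenspace. The $h$-component of $\hat F(W)-W$ vanishes by conservation. The $u$-component vanishes because $p$ is fixed by a rotation. In case I this is $\rho^2$. In case II it is whichever of $\rho^3$ and $\rho^3\tau_T$ acts trivially on $a$, and we call it $\iota$. Hence
$$
\hat F(W(p))-W(p)=\Phi\,g(p), \tag{2}
$$
with $g$ smooth and equivariant. Solutions correspond to zeros of $g$. The coefficients $P,Q,R$ below have the same signs and roles as in [1].

In case I,
$$
g=Gz-\tilde R\bar z^5,\qquad G=\mu-P|z|^2+\cdots,\qquad \tilde R=R+\cdots, \tag{3}
$$
where $G$ and $\tilde R$ depend on $|z|^2$, $\mathrm{Re}\,z^6$ and $\mu$. In representation 7, pattern (a) has $z$ real and pattern (b) has $z$ imaginary. These axes are fixed by $\iota=\rho^3$ and $\iota=\rho^3\tau_T$ respectively. We call the amplitude along the axis *active*, and the perpendicular one, $a_\perp$, *passive*. At a solution, differentiating (3) across the axis gives the passive growth rate
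$$
G_\perp=6\tilde R|z|^4\ \text{ for (a)},\qquad G_\perp=-6\tilde R|z|^4\ \text{ for (b)}. \tag{4}
$$

In case II the translations and $\tau_T$ generate all sign changes of the $a_j$. So $g_j=a_jG_j$, where $G_j$ is a smooth function of the $a_l^2$, $\mu$ and $E$:
$$
G_j=\mu+\alpha_1\,\mathrm{tr}E+\beta\,\mathrm{tr}(N_jE)-Pa_j^2-Q|a|^2+\cdots. \tag{5}
$$
The two strain terms are the only linear ones invariant under $N_j$. A mode is *active* if $a_j\ne0$. Otherwise it is *passive*, with growth rate $G_j$. Pattern (c) has $a_1=a_2\neq0$ and $a_3=0$.

We define a matrix on the active modes by $H=P$ in case I and $H_{jl}=P\delta_{jl}+Q$ in case II. The stability conditions of [1] say that $H$ is positive definite and the passive rates are negative.

## 4. Method

For small $(q,p)$, the operator $\hat U(q)$ at $W(p)$ has an $(n+3)$-dimensional spectral subspace belonging to its eigenvalues near $1$ [18]. The map $\ell$ is invertible on this subspace. Let $V=(V_a,V_u,V_h)$ be its inverse, and define the matrix $M(q,p)$ by $\hat UV=VM$. This matrix is smooth and equivariant, and $M(-q,p)=\overline{M(q,p)}$.

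By (H2) and compactness, wavevectors outside any given neighbourhood of $0$ are damped when $p$ is small. Stability is therefore decided by $M$. From now on $p$ is a solution, $\varepsilon=|a|$, and $o(1)$ refers to the limit $(q,p)\to0$. We suppose that $a/\varepsilon$ tends to a unit vector $A$ with the same active modes.

The first task is to find the size of each entry of $M$. The symmetry $\iota$ reverses $q$ and $u$, and fixes $h$ and the active amplitudes. Among these variables, the entries linking $u$ to the others are thus odd in $q$, and the remaining entries are even. Because of $\tau_T$, the entries linking $a$ to $(u,h)$ are odd in $a$. In case II an entry is odd in $a_j$ if exactly one of its two indices is $a_j$, and even otherwise, so the passive modes decouple exactly.

At $q=0$, the rotation that fixes $p$ separates $u$ from $(a,h)$. The range of $V_u$ is then spanned by the translation modes $\partial W/\partial x_i$, so $M_{uu}(0,p)=I$. Integrating the conservation law over a cell and a period gives
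$$
\ell_h(\hat U(q)-I)=-iq\cdot J(q), \tag{6}
$$
where $J(q)$ is the mean linearised flux. So the $h$-row of $M-I$ vanishes at $q=0$. Moreover $J(0)\,\partial W/\partial x_i=0$, since this is the mean of the derivative of a periodic function. Hence $M_{hu}=O(|q|^2)$, and by parity $M_{hu}=O(|q|^3)$.

Next we relate $M$ to $g$, using the following observation. For vectors $m,m'\in\mathbb C^n$, and with $V_a$ evaluated at $q=0$,
$$
X\in Y,\quad (\hat U(0)-I)X=V_am-\Phi m'\quad\Longrightarrow\quad |m-m'|=o(1)|m|. \tag{7}
$$
Indeed, $V_a-\Phi$ is $o(1)$ with values in $Y$, and the compression of $\hat U(0)-I$ to $Y$ is invertible. Projecting onto $Y$ gives $\|X\|=o(1)|m|$. Applying $\ell_a$ then gives (7).

Differentiate (2) with respect to $a_j$, and apply (7) to $X=V_{a_j}-\partial W/\partial a_j$. This shows that at $q=0$ each column of $M_{aa}-I$ equals the corresponding column of $\partial g/\partial a$, with relative error $o(1)$. The active block is therefore $-2a_ja_lH_{jl}+o(\varepsilon^2)$. Each passive diagonal entry is its growth rate times $1+o(1)$.

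In case II we also need to compare $M_{au}$ with the strain terms in (5). It suffices to do this on a branch with $E=0$. Put $v=-u\cdot\nabla W$ for a constant vector $u$. The function $(q\cdot x)v$ is the derivative of $W((I+s\,uq^{\mathsf T})^{-1}x)$ at $s=0$. It is also $-i$ times the derivative of $e^{isq\cdot x}v$. Evolving it in both descriptions, and cancelling the common term $(q\cdot x)\hat U(0)v$, gives
$$
(q\cdot\partial_q\hat U)\,v=i\,\partial_E\hat F[uq^{\mathsf T}]. \tag{8}
$$
Take the terms linear in $q$ in the $u$-columns of $\hat UV=VM$. On the right, $M_{uu}$ and $M_{hu}$ have no such terms. Subtract $i$ times the $E$-derivative of (2), and use (8). The result has the form (7), with $m$ the linear part of $M_{au}u$ and $m'=i\,\partial_Eg[uq^{\mathsf T}]$ to leading order.

We can now expand $M-I$. Write $q=|q|(\cos\theta,\sin\theta)$, $c_j=\cos2(\theta_j-\theta)$ and $s_j=\sin2(\theta_j-\theta)$. With $j$ and $l$ running over the active modes, $M-I$ sends $(\delta a,u,\delta h)$ to
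$$
\begin{aligned}
\delta a_j:\quad&-2a_j\textstyle\sum_lH_{jl}a_l\delta a_l-|q|^2D_j\,\delta a_j+a_j\big(iq\cdot(\alpha_1+\beta N_j)u+\alpha_2\,\delta h\big),\\
u:\quad&-d|q|^2u-(K_{11}-d)\,q(q\cdot u)+iK_{12}\,q\,\delta h-2i\textstyle\sum_ja_j\delta a_j(\gamma_1+\gamma_1'N_j)q,\\
\delta h:\quad&-|q|^2(iK_{21}\,q\cdot u+K_{22}\,\delta h)+2\textstyle\sum_ja_j\delta a_j\;q\cdot(\gamma_2+\gamma_2'N_j)q.
\end{aligned}\tag{9}
$$
Here $D_j=D+D'c_j$, and all coefficients are real Taylor coefficients of $M$. Each term has an error of $o(1)$ times its order in $\varepsilon$ and $|q|$.

The form of (9) is forced by symmetry. Sixfold rotations and reflections make the $(u,h)$ block isotropic at these orders. A matrix that commutes with $N_j$ is a combination of $I$ and $N_j$. In case I, the symmetries of each axis include a sixfold rotation, so $\beta=\gamma_1'=\gamma_2'=D'=0$. Equivariance under $\tau_1$ makes the other coefficients the same on both axes.

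For $q\ne0$ we change to the variables $\xi_j=2a_j\delta a_j$ and $\eta=(iq\cdot u,\ \delta h,\ iq^\perp\!\cdot u)$, where $q^\perp$ is $q$ rotated through $90^\circ$. Let $K_0=(K_{ij})$ and $K=\mathrm{diag}(K_0,d)$. Let $B$ and $C$ have rows and columns
$$
B_j=(\alpha_1+\beta c_j,\ \alpha_2,\ \beta s_j),\qquad C_j=(\gamma_1+\gamma_1'c_j,\ \gamma_2+\gamma_2'c_j,\ \gamma_1's_j)^{\mathsf T}. \tag{10}
$$
Put $\mathcal D=\mathrm{diag}(D_j)$ and $\Xi=\mathrm{diag}(2A_j^2)$. By (H2), $D_j>0$ and the eigenvalues of $K$ have positive real parts. With $y=|q|^2/\varepsilon^2$, the leading part of $(M-I)/\varepsilon^2$ is
$$
L(y,\theta)=\begin{pmatrix}-\Xi H-y\mathcal D&\Xi B\\ yC&-yK\end{pmatrix}. \tag{11}
$$
We call $L$ *strictly stable* if the following hold for all $\theta$.

* **(S1)** $H$ is positive definite.
* **(S2)** The eigenvalues of $K-CH^{-1}B$ have positive real parts.
* **(S3)** The eigenvalues of $L(y,\theta)$ have negative real parts for every $y>0$.

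The errors must be controlled for all ratios of $|q|$ to $\varepsilon$, since three eigenvalues vanish as $q\to0$. Set $\sigma=\varepsilon^2+|q|^2$ and $\chi=|q|^2/\sigma$. In the variables $(\xi,\eta)$, (9) reads
$$
M-I=\begin{pmatrix}\sigma&0\\0&|q|^2\end{pmatrix}\big(\mathcal L+o(1)\big),\qquad
\mathcal L=\begin{pmatrix}-(1-\chi)\Xi H-\chi\mathcal D&(1-\chi)\Xi B\\ C&-K\end{pmatrix}. \tag{12}
$$
We claim that if $L$ is strictly stable, then
$$
\sup\big\|\big(\mathrm{diag}(\lambda,\lambda/\chi)-\mathcal L\big)^{-1}\big\|<\infty \tag{13}
$$
over $\mathrm{Re}\,\lambda\ge0$, $0<\chi\le1$ and all $\theta$. Otherwise there is a sequence of unit vectors $(\xi,\eta)$ whose images under these matrices tend to zero. After passing to a subsequence, there are three possibilities.

1. If $\chi$ has a positive limit, then $\lambda$ is bounded and tends to an eigenvalue of $\mathrm{diag}(1,\chi)\mathcal L$. For $\chi<1$ this matrix is $(1-\chi)L(\chi/(1-\chi),\theta)$, contradicting (S3). For $\chi=1$ it is block triangular, with stable blocks $-\mathcal D$ and $-K$.
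2. If $\chi\to0$ and $|\lambda/\chi|\to\infty$, then $\eta\to0$. So $\lambda$ tends to an eigenvalue of $-\Xi H$, contradicting (S1).
3. If $\chi\to0$ and $\lambda/\chi\to\zeta$, then in the limit $H\xi=B\eta$ and $\zeta\eta=C\xi-K\eta$, contradicting (S2).

This proves (13). The product of the inverse in (13) with $\mathrm{diag}(\lambda,\lambda/\chi)$ is also bounded, because $\mathcal L$ is. A Neumann series therefore absorbs the $o(1)$ term in (12), together with a shift of $\lambda$ by a small multiple of $|\lambda|+\chi$. So for some $c>0$, every eigenvalue $\lambda'$ of (12) satisfies $\mathrm{Re}\,\lambda'\le-c(|\lambda'|+|q|^2)$. As $\lambda'$ is small, $|1+\lambda'|^2\le1-2c|q|^2$.

It remains to include the passive modes. In case II each contributes the real eigenvalue $1+G_j(1+o(1))-|q|^2(D_j+o(1))$.

In case I the passive diagonal entry has the same form, with $G_\perp$ and $D$, but the mode does not decouple. It is reversed by $\iota$ and fixed by $\rho^2$, and an odd function of $q$ invariant under $\rho^2$ is $O(|q|^3)$. So the entries linking $a_\perp$ to the active amplitude are $O(|q|^3)$, and those linking it to $h$ are $O(\varepsilon|q|^3)$. Those linking it to $u$ are even in $q$ and vanish at $q=0$, so they are $O(\varepsilon|q|^2)$.

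In terms of $\psi=2\varepsilon|q|\sigma^{-1/2}\delta a_\perp$, all entries linking $\psi$ and $(\xi,\eta)$ are then $O(|q|^2\sqrt\sigma)$. If $G_\perp<0$, give the new row the weight $|G_\perp|+|q|^2$ in (12). The matrix $\mathcal L$ gains a negative diagonal entry bounded away from zero, the couplings join the $o(1)$ term, and the argument above is unchanged.

At $q=0$ the matrix $M$ is block triangular, and its non-neutral eigenvalues are governed by $-\Xi H$ and the passive rates. Finally, suppose $L(y,\theta)$ has an eigenvalue with positive real part. By continuity we may take $y>0$. Choosing $|q|=\varepsilon\sqrt y$ then gives an eigenvalue of $M$ outside the unit circle. We have proved the following.

**Result 1.** *Assume (H1) and (H2). Consider sufficiently small solutions with the same active modes as $A$, and with $a/|a|$ sufficiently close to $A$.*

*(i) If $L$ is strictly stable and the passive rates are negative, the solution is stable on the plane.*

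*(ii) If $L(y,\theta)$ has an eigenvalue with positive real part for some $y\ge0$ and $\theta$, or if a passive rate is positive, the solution is unstable.*

As $y\to0$, the eigenvalues of $L$ behave like those of $-\Xi H$ and $-y(K-CH^{-1}B)$. So only borderline cases fall outside (i) and (ii). No relation between the sizes of $E$ and $a$ has been assumed. Any further parameters of the system can be included in $p$.

For the applications, let $\alpha=(\alpha_1,\alpha_2)^{\mathsf T}$, define $\gamma$ and $\gamma'$ likewise, and let $b=(\beta,0)^{\mathsf T}$. We set
$$
Z_{00}=\alpha^{\mathsf T}K_0^{-1}\gamma,\quad Z_{01}=\alpha^{\mathsf T}K_0^{-1}\gamma',\quad Z_{10}=b^{\mathsf T}K_0^{-1}\gamma,\quad Z_{11}=b^{\mathsf T}K_0^{-1}\gamma',\quad Z_\perp=\beta\gamma_1'/d. \tag{14}
$$

## 5. Patterns (a) and (b)

In case I the transverse displacement decouples from the rest of $L$ and is damped. Let $k=\mathrm{tr}K_0>0$, $\Delta=\det K_0>0$ and $\nu=\alpha\cdot\gamma$. The remaining block of $\frac12L(2y,\theta)$ has characteristic polynomial
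$$
(\lambda+P+Dy)(\lambda^2+ky\lambda+\Delta y^2)-\nu y\lambda-\Delta Z_{00}y^2=\lambda^3+f_2\lambda^2+f_1\lambda+f_0.
$$
By the Routh–Hurwitz criterion, its roots have negative real parts exactly when $f_2$, $f_0$ and $f_2f_1-f_0$ are positive. We find
$$
f_2=P+(D+k)y,\qquad f_0=\Delta y^2(P-Z_{00}+Dy),
$$
$$
\frac{f_2f_1-f_0}{y}=P(kP-\nu)+Sy+k(D^2+kD+\Delta)y^2,
$$
where $S=kDP+(D+k)(kP-\nu)+\Delta Z_{00}$.

Condition (S1) is $P>0$. Condition (S2) asks that the determinant $\Delta(1-Z_{00}/P)$ and the trace $k-\nu/P$ be positive. Given these, (S3) holds exactly when the last quadratic is positive for $y>0$. A negative value of $f_0$ or of $f_2f_1-f_0$ gives a root with positive real part. Combining this with (4) gives the complete answer.

**Result 2.** *Near onset, pattern (a) is stable on the plane if $P>0$, $R<0$ and*
$$
P>Z_{00},\qquad kP>\nu,\qquad S>-2\sqrt{kP\,(kP-\nu)(D^2+kD+\Delta)}. \tag{15}
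$$
*Pattern (b) is stable under the same conditions with $R>0$. Each pattern is unstable if one of its conditions is strictly reversed. The same holds for the two branches in representation 8.*

The three inequalities (15) are invisible in a fixed box. The first excludes a steady long-wave instability of the kind found in [9, 10]. The second excludes an oscillatory long-wave instability. The third excludes an oscillatory instability in a band of wavenumbers of order $\varepsilon$.

The third does not follow from the others. Take $P=D=1$, $K_0=\mathrm{diag}(1,2)$, $\alpha=(1,1)^{\mathsf T}$ and $\gamma=(-40,40)^{\mathsf T}$. Then $Z_{00}=-20$ and $\nu=0$, but the quadratic is $3-25y+18y^2$, which is negative at $y=1$.

## 6. Pattern (c)

We take $E=\mathrm{diag}(e,-e)$. This makes the lattice rhombic and preserves every symmetry of pattern (c), spatial and spatio-temporal. On the subspace $(a_1,a_1,0)$ we have $G_1=G_2$, and the equation $G_1=0$ can be solved for $\mu$. Since $\mathrm{tr}(N_1E)=-e$ and $\mathrm{tr}(N_3E)=2e$, (5) gives
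$$
\mu=\beta e+(P+2Q)a_1^2+O(e^2+a_1^4),\qquad G_3=(3\beta+o(1))\,e+(P+o(1))\,a_1^2. \tag{16}
$$
The eigenvalues of $H$ are $P$ and $P+2Q$. When $e=0$, stability requires both $P>0$ and $G_3<0$, which is the conflict found in [1]. When $\beta e<0$ and $P>0$, the conflict disappears for $0<a_1^2<-3\beta e/P+O(e^2)$.

To treat long waves, put $Z(\zeta,\theta)=B(\zeta+K)^{-1}C$. Eliminating $\eta$ shows that $\lambda$, with $\mathrm{Re}\,\lambda\ge0$, is an eigenvalue of $L(y,\theta)$ for $y>0$ exactly when
$$
\big[\,\Xi^{-1}(\lambda+y\mathcal D)+H-Z(\lambda/y,\theta)\,\big]\xi=0 \tag{17}
$$
for some $\xi\ne0$. Similarly, (S2) fails exactly when $H-Z(\zeta,\theta)$ is singular for some $\mathrm{Re}\,\zeta\ge0$.

We use a passivity argument familiar from control theory. Suppose that $H$ and the Hermitian part of $H-Z(i\omega,\theta)$ are positive definite, for all real $\omega$ and all $\theta$. The function $\mathrm{Re}\,\xi^*(H-Z(\zeta,\theta))\xi$ is harmonic in the right half-plane, so it is positive there by the minimum principle. Multiplying (17) by $\xi^*$ and taking real parts now gives a contradiction, and (S2) holds too. So $L$ is strictly stable. In particular this is so if
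$$
\min(P,\,P+2Q)>Z_*:=\sup_{\omega,\theta}\|Z(i\omega,\theta)\|. \tag{18}
$$
The number $Z_*$ is finite and does not involve $P$ or $Q$.

The argument is exact for an important class. Call the coupling *reciprocal* if there is a positive definite $\Omega$ with $\Omega K$ symmetric and $\Omega C=B^{\mathsf T}$ for all $\theta$, as happens for gradient amplitude equations. Diagonalising $K$ then gives $Z=\sum_iZ^{(i)}/(\zeta+d_i)$, with $d_i>0$ and $Z^{(i)}$ positive semidefinite. So the Hermitian part of $Z(i\omega,\theta)$ lies between $0$ and $Z(0,\theta)$. It follows that $L$ is strictly stable if $H-Z(0,\theta)$ is positive definite for all $\theta$.

Conversely, suppose $H-Z(0,\theta)$ has a negative eigenvalue. For small $y$, the symmetric matrix in (17) has a negative eigenvalue at $\lambda=0$ and is positive definite for large $\lambda$. It is therefore singular for some $\lambda>0$. A zero eigenvalue of $H-Z(0,\theta)$ violates (S2). Thus, for reciprocal coupling, strict stability is equivalent to positivity of $H-Z(0,\theta)$ for all $\theta$.

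For any coupling, (10) and (14) give
$$
Z(0,\theta)_{jl}=Z_{00}+Z_{01}c_l+Z_{10}c_j+Z_{11}c_jc_l+Z_\perp s_js_l .
$$
First let all three modes be active. The vectors $(1,1,1)/\sqrt3$, $\sqrt{2/3}\,(c_j)$ and $\sqrt{2/3}\,(s_j)$ are orthonormal, and in this basis
$$
H-Z(0,\theta)=\begin{pmatrix}p_0&-3Z_{01}/\sqrt2&0\\-3Z_{10}/\sqrt2&p_1&0\\0&0&p_2\end{pmatrix},\qquad
\begin{aligned}p_0&=P+3Q-3Z_{00},\\p_1&=P-\tfrac32Z_{11},\\p_2&=P-\tfrac32Z_\perp.\end{aligned} \tag{19}
$$
The matrix for pattern (c) is the restriction of (19) to the first two modes. Its determinant is the adjugate of (19) evaluated on the third mode, whose coordinates are $(1,\sqrt2\,c_3,\sqrt2\,s_3)/\sqrt3$. This equals $\Pi(c_3)/3$, where
$$
\Pi(c)=p_2\big(p_1+3(Z_{01}+Z_{10})c+2p_0c^2\big)+(2p_0p_1-9Z_{01}Z_{10})(1-c^2). \tag{20}
$$
At $\theta=0$ the restricted matrix has the eigenvector $(1,-1)$ with eigenvalue $p_2$. In the reciprocal case it is therefore positive definite for all $\theta$ exactly when $p_2>0$ and $\Pi>0$ on $[-1,1]$.

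The weak forms of these two inequalities are necessary for any coupling. If $\Pi(c_3)<0$, then $\det(-L)<0$ for small $y$, so $L$ has a positive eigenvalue. For the other, take $\theta=0$, where $c_1=c_2$, $D_1=D_2$ and $s_1=-s_2=\sqrt3/2$. Perturbations with $\xi_2=-\xi_1$ and $\eta=(0,0,\eta_3)$ form an invariant subspace, on which $L$ is
$$
\begin{pmatrix}-2A_1^2P-yD_1&\sqrt3\,A_1^2\beta\\ \sqrt3\,y\gamma_1'&-yd\end{pmatrix}. \tag{21}
$$
The determinant is $yd\,(2A_1^2p_2+yD_1)$, so $p_2<0$ gives a positive eigenvalue. This is a twinning instability, in which the two modes dominate in alternate bands of opposite shear. With (16) and Result 1, we obtain the following.

**Result 3.** *Let $\beta\ne0$, and let $L$ be strictly stable for $A=(1,1,0)/\sqrt2$. For every sufficiently small $e$ with $\beta e<0$, pattern (c) bifurcates at $\mu_0=\beta e+O(e^2)$. It is stable on the plane for*
$$
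\mu_0<\mu<\mu_1,\qquad \mu_1-\mu_0=3|\beta e|\,\frac{P+2Q}{P}+O(e^2),
$$
*and unstable just beyond $\mu_1$. The hypothesis on $L$ holds under (18). For reciprocal coupling it holds if and only if $p_2>0$ and $\Pi>0$ on $[-1,1]$. For any coupling, the small-amplitude pattern is unstable if $P$, $P+2Q$, $p_2$ or some value of $\Pi$ on $[-1,1]$ is negative.*

In a periodic box there is another way to stabilise a two-mode branch, known from the theory of cubic symmetry [19, 20]: take $P$ small and let higher-order terms damp the third mode. On the plane, twinning can rule this out.

Suppose $Z_\perp>0$, which is automatic for reciprocal coupling with $\beta\neq0$. By (21), stability requires $P\ge\frac32Z_\perp$. It also requires $G_3\le0$, and (16) then bounds $e$ from below. Neither step assumes that $P$ or $P+2Q$ is non-zero.

**Result 4.** *Let $Z_\perp>0$. Whatever the values of $P$, $Q$ and the higher-order terms, a small pattern (c) that is stable on the plane satisfies*
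$$
-\beta e\ \ge\ \big(\tfrac12Z_\perp-o(1)\big)\,a_1^2 .
$$
*In particular, on the regular lattice every sufficiently small pattern (c) is unstable. This remains true in any unfolding of the degeneracy $P=0$.*

The constant $\frac12$ cannot be improved. Take reciprocal coupling with $Z_{11}<Z_\perp$, with $P$ just above $\frac32Z_\perp$ and with $Q$ large. Then (19) is positive definite, and Result 3 gives stability up to $-\beta e=(P/3+o(1))a_1^2$.

The same calculation covers the other two branches on the regular lattice. For reciprocal coupling, and apart from borderline cases:

* The branch $(1,1,1)$ is stable on the plane exactly when $p_1>0$, $p_2>0$ and $2p_0p_1>9Z_{01}^2$.
* The branch $(1,0,0)$ is stable on the plane exactly when $P<0$ and $P+Q>Z_{00}+2Z_{01}c+Z_{11}c^2+Z_\perp(1-c^2)$ for all $|c|\le1$.

The block (21) also occurs for $(1,1,1)$, with any coupling. So if $0<P<\frac32Z_\perp$ and $P+3Q>0$, all three branches are supercritical and one is stable in the box, yet none is stable on the plane.

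## 7. Discussion

The stability conditions of [1] are condition (S1) together with the signs of the passive rates. Conditions (S2) and (S3) supply what is missing on the plane, and they change the conclusions in both cases. Patterns (a) and (b) can be lost to three different modulational instabilities, which act on the two patterns alike. Pattern (c) can be the stable outcome of the bifurcation on lattices arbitrarily close to the regular one.

Stability here is spectral. By the principle of linearised stability, it implies nonlinear stability in every periodic box made of whole cells, up to translation and at fixed $h$. The range of amplitudes does not depend on the size of the box. Nonlinear stability on the plane has been studied for periodic waves of autonomous systems [21], and we have not proved it for these forced patterns. For pattern (c) with non-reciprocal coupling, Result 1 is exact, but our closed-form sufficient and necessary conditions need not coincide.

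As in [1], the results are expressed through coefficients that we have not computed for a fluid. The proofs use only the symmetries, the conservation law, (H1), (H2), and the smoothness and compactness of the period map. The last two properties are standard for (1), but we have not verified them for the free-surface Navier–Stokes equations.

We therefore do not claim that strain is what stabilised pattern (c) in the experiment, nor have we explained the front reported there. The mechanism can be tested, however. It predicts that the lattice underlying pattern (c) is slightly rhombic, with principal axes along the mirror directions of the pattern. It also predicts that the range of forcing over which the pattern persists is proportional to this distortion.
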